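\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Nek}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\cqq}{{q'(\cdot)}}
\newcommand{\pap}{{p_1(\cdot)}}
\newcommand{\pbp}{{p_2(\cdot)}}
\newcommand{\pjp}{{p_j(\cdot)}}
\newcommand{\eps}{\varepsilon}
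\newcommand{\ee}{\mathbf e}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The Hausdorff--Young inequality]{Additive energy and the
Hausdorff--Young inequality on variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the Fourier transform maps $L^\pp(\R^n)$ into
$L^\qq(\R^n)$, for arbitrary measurable exponents. For $1<p_-<2$ we
introduce a log-H\"older type condition defined by the additive energy
of sets. We show that it is necessary with one constant and sufficient
with another, and that both constants are optimal. We deduce a
characterization, in terms of sumsets, of all the directions in which
the exponents of the classical Hausdorff--Young inequality can be
perturbed. We also settle a problem of Cardeccia, Caruso, Mazzitelli
and Rodr\'iguez: their sufficient condition for boundedness is
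necessary when $p_-=1$ or $p_-=2$, and for no value of $p_-$ in
between.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the Fourier transform
\[ \widehat f(\xi)=\int_{\R^n} f(x)e^{-2\pi i x\cdot \xi}\,dx \]
acting on variable Lebesgue spaces. We start with the history of the
problem and leave the precise definitions to Section~\ref{sec:main}.
The classical Hausdorff--Young inequality states that
\begin{equation} \label{eqn:HY}
\|\widehat f\|_{r'}\leq \|f\|_r, \qquad 1\leq r\leq 2,
\end{equation}
and the Fourier transform is not bounded between any other pair of
Lebesgue spaces with constant exponents.

The search for a variable exponent version of \eqref{eqn:HY} was begun
by Cruz-Uribe and Fiorenza~\cite[Section~5.6.10]{CF}. They showed that
the inequality $\|\widehat f\|_\cpp\lesssim\|f\|_\pp$ can fail for a
smooth exponent with values in $(1,2]$, and they proposed a substitute
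with target exponent $p'(1/x)$. Saucedo and Tikhonov~\cite{ST} proved,
under some regularity assumptions, that this substitute holds only for
constant exponents. There remains the general problem of finding the
pairs of exponents for which
\begin{equation} \label{eqn:F}
\|\widehat f\|_\qq\lesssim \|f\|_\pp.
\end{equation}

The strongest results so far are due to Cardeccia, Caruso, Mazzitelli
and Rodr\'iguez~\cite{CCMR}, who worked on the real line. Let $r=p_-$
be the essential infimum of $\pp$. They proved that \eqref{eqn:F}
forces $r\leq 2$ and $q_+=r'$, and that these extreme values must be
approached at $\pm\infty$. In the other direction, they observed that
\eqref{eqn:F} follows from \eqref{eqn:HY} whenever $r\leq 2$ and
\begin{equation} \label{eqn:embed}
L^\pp\hookrightarrow L^r \qquad\text{and}\qquad
L^{r'}\hookrightarrow L^\qq.
\end{equation}
They showed that \eqref{eqn:embed} is also necessary if $p(x)\to1$ and
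$q(x)\to\infty$ as $|x|\to\infty$. They asked whether either of their
two conditions is equivalent to \eqref{eqn:F} in
general~\cite[Remark~1.3]{CCMR}, and announced that the necessary one
is not. For the sufficient one, the question is whether every Fourier
inequality between variable Lebesgue spaces factors through the
classical one.

\smallskip

We answer this question in every dimension, with no regularity
assumed of the exponents. The answer is yes if $r=1$ or $r=2$, and no
for each $1<r<2$. In the latter range we show that \eqref{eqn:F} is
governed by the additive structure of the sets on which $\pp$ stays
away from $r$. The relevant condition is
\begin{equation} \label{eqn:intro-sumset}
\frac1{p_-}-\frac1{p_-(A)}\leq
\lambda\,\frac{\log\big(|A+A|/|A|\big)}{\log |A|},
\qquad A \text{ compact},\ |A|>1,
\end{equation}
where $p_-(A)$ is the essential infimum of $\pp$ on $A$.
Inequality~\eqref{eqn:F} implies that $\pp$ and $\cqq$ satisfy
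\eqref{eqn:intro-sumset} for some $\lambda$. Conversely, if they do,
then \eqref{eqn:F} holds once $1/r-1/\pp$ and $1/r-1/\cqq$ are
multiplied by a small constant. With additive energy in place of
sumsets, we obtain explicit and optimal thresholds.

The connection between additive structure and \eqref{eqn:HY} is well
known for constant exponents. It appears in Rudin's theory of
$\Lambda(p)$ sets~\cite{Rudin}, and Christ~\cite{Christ} used inverse
theorems from additive combinatorics to describe the functions that
nearly extremize \eqref{eqn:HY}. We draw on both ideas.

\smallskip

Our three main theorems are stated in Section~\ref{sec:main}, and
Section~\ref{sec:prelim} collects the tools we need. In
Section~\ref{sec:properties} we split \eqref{eqn:F} into two
inequalities that each involve one variable exponent. In
Section~\ref{sec:testing} we characterize \eqref{eqn:F}, apart from a
borderline case, by a testing condition on pairs of sets. The main
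theorems are then proved in Sections~\ref{sec:proof-energy},
\ref{sec:proof-sumset} and~\ref{sec:proof-nek}.

\medskip

We write $|A|$ for Lebesgue measure, $\#S$ for cardinality, and
$A+A=\{x+y:x,y\in A\}$. The letter $A$, with or without indices, always
denotes a measurable subset of $\R^n$, and suprema over $A$ are taken
over sets with $0<|A|<\infty$. We let $Q_0=[0,1)^n$ and
$\ee_1=(1,0,\ldots,0)$. The space of bounded functions of compact
support is $L^\infty_c$. The notation $X\lesssim Y$ means $X\leq CY$,
where $C$ may depend on $n$, the exponents and other fixed parameters,
but not on the functions or sets being estimated.

\section{Main results}
\label{sec:main}

Our references for variable Lebesgue spaces are~\cite{CF,DHHR}. Let
$\Pp$ be the set of measurable functions $\pp:\R^n\to[1,\infty]$. For
$\pp\in\Pp$ put
\[ p_-(A)=\essinf_{x\in A}p(x),\qquad p_+(A)=\esssup_{x\in A}p(x),
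\qquad p_\pm=p_\pm(\R^n), \]
and let $\cpp$ be the pointwise conjugate exponent. The space $L^\pp$
is defined by the norm
\[ \|f\|_\pp=\inf\bigg\{\lambda>0:
\int_{\R^n}\Big(\frac{|f(x)|}{\lambda}\Big)^{p(x)}dx\leq1\bigg\}, \]
where $t^\infty$ is $0$ for $t\leq1$ and $\infty$ for $t>1$. Every
$f\in L^\pp$ is a tempered distribution. We say that \eqref{eqn:F}
holds if, for every such $f$, $\widehat f$ is a function and satisfies
this inequality.

We call $(\pp,\qq)$ an \emph{$r$-admissible} pair if
\[ 1\leq r\leq2,\qquad p_-=r,\qquad q_+=r'. \]
The last equality says that $(q')_-=r$. Only admissible pairs can
satisfy \eqref{eqn:F}; see Proposition~\ref{prop:split}.

\begin{definition} \label{def:energy}
The \emph{defect} of $\pp\in\Pp$ on a set $A$ and the \emph{normalized
additive energy} of $A$ are
\[ D_p(A)=\max(1,|A|)^{\frac1{p_-}-\frac1{p_-(A)}},
\qquad \E(A)=\frac{\|\chi_A*\chi_A\|_2^2}{|A|^3}. \]
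The \emph{energy index} $\kappa(p)\in[0,\infty]$ is the infimum of the
numbers $\kappa>0$ such that
\[ \sup_A D_p(A)\,\E(A)^\kappa<\infty. \]
\end{definition}

We have $0<\E(A)\leq1$, so the supremum is finite for every
$\kappa>\kappa(p)$. For $1<r<2$ define
\[ \gamma_r=\min\Big(\frac1{r'},\,\frac1r-\frac12\Big),\qquad
\Gamma_r=\max\Big(\frac1{r'},\,\frac1r-\frac12\Big). \]

\begin{theorem} \label{thm:energy}
Let $1<r<2$ and let $(\pp,\qq)$ be $r$-admissible.
\begin{enumerate}[\upshape (a)]
\item If \eqref{eqn:F} holds, then $\kappa(p)\leq\Gamma_r$ and
$\kappa(q')\leq\Gamma_r$.

\item If $\kappa(p)+\kappa(q')<\gamma_r$, then \eqref{eqn:F} holds.
When $p_+\leq2\leq q_-$, it is enough that $\kappa(p)<\gamma_r$ and
$\kappa(q')<\gamma_r$.
\end{enumerate}
Both constants are optimal for every $r$ and $n$, in the following
sense.
\begin{enumerate}[\upshape (a)]
\setcounter{enumi}{2}
\item Inequality \eqref{eqn:F} holds for some $r$-admissible pair with
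$\kappa(p)=\kappa(q')=\Gamma_r$. For each $d>\gamma_r$, it fails for
some $r$-admissible pair with $\kappa(p)+\kappa(q')\leq d$.
\end{enumerate}
\end{theorem}

\begin{remark} \label{rem:even}
The two thresholds agree when $r=4/3$. More generally, suppose that
$r'=2k$ for an integer $k\geq2$, and define the index using
\[ \E_k(A)=|A|^{1-2k}\|\chi_A*\cdots*\chi_A\|_2^2 \qquad
(k \text{ factors}) \]
in place of $\E(A)$. Then (a) and (b) hold with the single threshold
$1/(2k)$; see Remark~\ref{rem:even-proof}.
\end{remark}

The second theorem replaces energy by sumsets and gives an exact
equivalence. For an $r$-admissible pair and $0<\theta\leq1$, define
\[ \frac1{p_\theta(x)}=\frac{1-\theta}{r}+\frac{\theta}{p(x)},\qquad
\frac1{q_\theta(x)}=\frac{1-\theta}{r'}+\frac{\theta}{q(x)}. \]
These pairs form the segment joining $(r,r')$ to $(\pp,\qq)$.

\begin{definition}
An exponent $\pp\in\Pp$ belongs to $LH_\Sigma$ if there exists
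$\lambda>0$ such that, for every compact set $A$ of positive measure,
\[ D_p(A)\leq \bigg(\frac{|A+A|}{|A|}\bigg)^{\lambda}. \]
This is a restatement of \eqref{eqn:intro-sumset}.
\end{definition}

\begin{theorem} \label{thm:sumset}
Let $1<r<2$ and let $(\pp,\qq)$ be $r$-admissible. The following are
equivalent:
\begin{enumerate}[\upshape (a)]
\item $\|\widehat f\|_{q_\theta(\cdot)}\lesssim\|f\|_{p_\theta(\cdot)}$
for some $0<\theta\leq1$;
\item $\|\widehat f\|_{q_\theta(\cdot)}\lesssim\|f\|_{p_\theta(\cdot)}$
for all sufficiently small $\theta>0$;
\item $\pp$ and $\cqq$ belong to $LH_\Sigma$.
\end{enumerate}
\end{theorem}

The third theorem answers the question from~\cite{CCMR}. Write
$\pp\in\Nek$ if $\sup_A D_p(A)<\infty$. This is a form of Nekvinda's
condition~\cite{Nek}. By Lemma~\ref{lemma:nek} and duality, an
admissible pair satisfies \eqref{eqn:embed} exactly when
$\pp,\,\cqq\in\Nek$. We say that $\pp$ has \emph{almost convex level
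sets} if there is $L\geq1$ such that, for every $s>p_-$, the set
$\{p>s\}$ differs by a set of measure at most $L$ from a union of at
most $L$ convex sets. Examples are the exponents on $\R$ that are
monotone near $+\infty$ and near $-\infty$, and the radial exponents on
$\R^n$ that are non-increasing for large $|x|$.

\begin{theorem} \label{thm:nek}
The following hold in every dimension.
\begin{enumerate}[\upshape (a)]
\item Let $(\pp,\qq)$ be $r$-admissible. Suppose that $r=1$, or that
$r=2$, or that $\pp$ and $\cqq$ have almost convex level sets. Then
\eqref{eqn:F} holds if and only if $\pp,\,\cqq\in\Nek$.

\item For each $1<r<2$ there is an exponent $\pp\notin\Nek$ such that
$\|\widehat f\|_\cpp\lesssim\|f\|_\pp$. It is smooth with bounded
derivatives, takes values in $[r,2]$, and tends to $r$ at infinity.

\item There is a closed set $E$ of infinite measure such that, for
every $1<r<2$, \eqref{eqn:F} holds for every $r$-admissible pair with
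$p=q'=r$ off $E$.
\end{enumerate}
\end{theorem}

\begin{remark}
By~\cite[Theorem~4.1]{CCMR}, if \eqref{eqn:F} holds on $\R$, then
$\{p>2+\eps\}$ cannot contain infinitely many disjoint intervals of a
fixed length. Part (c) shows that we can nevertheless have $p=\infty$
and $q=1$ on a set of infinite measure.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:energy}(c), the gap between $\gamma_r$ and
$\Gamma_r$ cannot be closed by improving the constants.
Theorem~\ref{thm:testing} below gives a less explicit index $\tau$ with
a single threshold: \eqref{eqn:F} holds if $\tau<1$ and fails if
$\tau>1$. We do not decide the case $\tau=1$.
Corollary~\ref{cor:lambda} shows that a description of all pairs
satisfying \eqref{eqn:F}, with no borderline case left out, would
contain a description of all $\Lambda(r')$ sets of positive integers.
\end{remark}

\section{Preliminaries}
\label{sec:prelim}

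The results in this section are known or are routine consequences of
known results. We include short proofs where we need a particular form.

\subsection*{Variable Lebesgue spaces}
We will use the following facts from~\cite[Section~3.2]{DHHR}. The
inequality $\|f\|_\pp\leq1$ is equivalent to
$\int|f(x)|^{p(x)}\,dx\leq1$. The norm satisfies Fatou's lemma. It is
comparable to the supremum of $\int|fg|\,dx$ over $g\in L^\infty_c$
with $\|g\|_\cpp\leq1$. In addition, the definition of the norm gives
\begin{gather}
|A|^{1/p_+(A)}\leq\|\chi_A\|_\pp\leq|A|^{1/p_-(A)}
\qquad\text{if } 1\leq|A|<\infty, \label{eqn:big}\\
\|\chi_A\|_\pp\leq|A|^{1/p_+(A)}\qquad\text{if } 0<|A|\leq1.
\label{eqn:small}
\end{gather}
We write $\phi_p(x)=1/p_--1/p(x)$, so that $0\leq\phi_p\leq1/p_-$.

\begin{lemma} \label{lemma:nek}
For $\pp\in\Pp$ with $p_-<\infty$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
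\item $\pp\in\Nek$;
\item there is $C\geq1$ such that $|\{\phi_p>\eps\}|\leq C^{1/\eps}$
for $0<\eps\leq1$;
\item $\int_{\{\phi_p>0\}}c^{1/\phi_p(x)}\,dx<\infty$ for some $0<c<1$;
\item $L^\pp\hookrightarrow L^{p_-}$.
\end{enumerate}
\end{lemma}

\begin{proof}
To get (ii) from (i), test on subsets of $\{\phi_p>\eps\}$. To get
(iii) from (ii), take $c<1/C$ and sum over the sets
$\{\frac1{k+1}<\phi_p\leq\frac1k\}$, $k\geq1$. If (iii) holds and
$\phi_p\geq\eps>0$ a.e.\ on $A$, then $|A|c^{1/\eps}\lesssim1$, which
gives (i). The equivalence of (iii) and (iv) is the embedding
theorem~\cite[Theorem~3.3.1]{DHHR}.
\end{proof}

It is convenient to write \eqref{eqn:F} symmetrically. Given $\pp$ and
$\qq$, we always put $\pap=\pp$ and $\pbp=\cqq$. For
$f_1,f_2\in L^1$ let
\[ \B(f_1,f_2)=\int_{\R^n}\widehat{f_1}\,f_2\,dx
=\int_{\R^n}f_1\,\widehat{f_2}\,dx. \]

\begin{lemma} \label{lemma:bilinear}
Inequality \eqref{eqn:F} holds if and only if
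\begin{equation} \label{eqn:B}
|\B(f_1,f_2)|\lesssim\|f_1\|_\pap\|f_2\|_\pbp,
\qquad f_1,f_2\in L^\infty_c.
\end{equation}
In this case \eqref{eqn:B} holds for all $f_1,f_2\in L^1$.
\end{lemma}

\begin{proof}
By duality, \eqref{eqn:B} is equivalent to \eqref{eqn:F} for
$f\in L^\infty_c$. Assume this, fix $f\in L^\pp$, and let
$u_k=f\chi_{\{|x|\leq k,\,|f|\leq k\}}$. Then $u_k\to f$ as tempered
distributions. We claim that $\{\widehat{u_k}\}$ is a Cauchy sequence
in $L^1(Q)$ for each cube $Q$. Otherwise there are $\delta>0$ and
$k_1<l_1<k_2<l_2<\cdots$ such that $g_i=u_{l_i}-u_{k_i}$ satisfies
$\|\widehat{g_i}\|_{L^1(Q)}\geq\delta$. Since $|\sum\pm g_i|\leq|f|$,
averaging over signs with Khintchine's inequality gives
\[ \delta\sqrt J\leq
\int_Q\Big(\sum_{i=1}^J|\widehat{g_i}|^2\Big)^{1/2}d\xi
\lesssim\mathbb E\int_Q\Big|\sum_{i=1}^J\pm\widehat{g_i}\Big|\,d\xi
\lesssim\|f\|_\pp\|\chi_Q\|_\cqq \]
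for all $J$, which is impossible. Hence $\widehat f$ is a function, a
subsequence of $\{\widehat{u_k}\}$ converges to it a.e., and
\eqref{eqn:F} follows from Fatou's lemma. The last assertion follows by
truncation.
\end{proof}

\subsection*{Additive energy}
If $V$ is measurable and contains $A+A$, then the Cauchy--Schwarz
inequality gives
$|A|^4=\|\chi_A*\chi_A\|_1^2\leq|V|\,\|\chi_A*\chi_A\|_2^2$. Thus
\begin{equation} \label{eqn:CS}
\E(A)\geq |A|/|V|.
\end{equation}
The energy controls the gain in \eqref{eqn:HY} for bounded functions
supported on $A$.

\begin{lemma} \label{lemma:energy}
If $1<r<2$, $0<|A|<\infty$ and $|u|\leq\chi_A$, then
\[ \|\widehat u\|_{r'}\leq\E(A)^{\gamma_r}|A|^{1/r}
\qquad\text{and}\qquad
\|\widehat{\chi_A}\|_{r'}\geq\E(A)^{\Gamma_r}|A|^{1/r}. \]
\end{lemma}

\begin{proof}
For $u\neq0$ and $0\leq t\leq\frac12$ let
$h(t)=-\log\big(|A|^{t-1}\|\widehat u\|_{1/t}\big)$. This function is
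non-negative by \eqref{eqn:HY} and concave by H\"older's inequality.
Hence, for $0<t_0,t_1<\frac12$,
\[ h(t_1)\geq\min\bigg(\frac{t_1}{t_0},\,
\frac{\frac12-t_1}{\frac12-t_0}\bigg)h(t_0). \]
Since $\|\widehat u\|_4^4=\|u*u\|_2^2$, we have
$h(\frac14)\geq-\frac14\log\E(A)$, with equality when $u=\chi_A$. The
first estimate follows by taking $(t_0,t_1)=(\frac14,\frac1{r'})$, and
the second by taking $(t_0,t_1)=(\frac1{r'},\frac14)$.
\end{proof}

The Balog--Szemer\'edi--Gowers theorem~\cite[Theorem~2.31]{TV} is a
partial converse to \eqref{eqn:CS}. It provides absolute constants
$c,K>0$ with the following property. If $S\subset\Z^n$ is finite and
the equation $a_1+a_2=a_3+a_4$ has at least $\beta(\#S)^3$ solutions in
$S$, then there is $S'\subset S$ with
\[ \#S'\geq c\beta^K\#S,\qquad
\#(S'+S')\leq c^{-1}\beta^{-K}\#S'. \]
We need it for measurable sets.

\begin{lemma} \label{lemma:BSG}
There is $C=C(n)\geq1$ such that every $A$ with $0<|A|<\infty$ contains
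a compact set $A'$ satisfying
\[ |A|\leq C\E(A)^{-K}|A'|,\qquad |A'+A'|\leq C\E(A)^{-K}|A'|. \]
\end{lemma}

\begin{proof}
Let $U$ be the union of the dyadic cubes of side $h$ in which $A$ has
density greater than $\frac12$. Write $U=h(S+Q_0)$, where
$S\subset\Z^n$ is finite. As $h\to0$, $\chi_U\to\chi_A$ in $L^{4/3}$.
By Young's inequality we can therefore fix $h$ so that $|U|\geq|A|/2$
and $\E(U)\geq\E(A)/2$. The energy is dilation invariant, and
\[ \sum_{k\in\Z^n}|\widehat{\chi_{Q_0}}(\xi+k)|^4\leq
\sum_{k\in\Z^n}|\widehat{\chi_{Q_0}}(\xi+k)|^2=1. \]
It follows that
\[ \E(U)(\#S)^3=\|\widehat{\chi_{S+Q_0}}\|_4^4
\leq\int_{Q_0}\Big|\sum_{a\in S}e^{-2\pi ia\cdot\xi}\Big|^4d\xi. \]
The right-hand side counts the solutions of $a_1+a_2=a_3+a_4$ in $S$.
Take $S'$ as above with $\beta=\E(A)/2$, and choose a compact set
$A'\subset A\cap h(S'+Q_0)$ with $|A'|\geq h^n\#S'/2$. Since
$|A'+A'|\leq(2h)^n\#(S'+S')$, both estimates follow.
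\end{proof}

\subsection*{Thin sets of integers}
Let $2<s<\infty$. A set $S\subset\N$ is a $\Lambda(s)$ set if
\[ \Big\|\sum_{m\in S}c_me^{2\pi imt}\Big\|_{L^s(0,1)}
\lesssim\Big(\sum_{m\in S}|c_m|^2\Big)^{1/2} \]
for all finitely supported sequences $\{c_m\}$. The powers of $2$ form
a $\Lambda(s)$ set for every $s$; see~\cite{Rudin}. The next result is
Bourgain's theorem~\cite{Bourgain}, applied to each dyadic block of
integers, with the blocks combined by the Littlewood--Paley inequality.

\begin{lemma} \label{lemma:bourgain}
For each $2<s<\infty$ there is a $\Lambda(s)$ set $S\subset\N$ such
that $\#(S\cap[1,N])\gtrsim N^{2/s}$ for all large $N$.
\end{lemma}

To pass to $\R^n$, let $E_S=\bigcup_{m\in S}(m\ee_1+Q_0)$. Since
$|\widehat{\chi_{Q_0}}|\gtrsim1$ on $[-\frac12,\frac12]^n$,
\begin{equation} \label{eqn:lower}
\|\widehat f\|_s\gtrsim
\Big\|\sum_mc_me^{2\pi imt}\Big\|_{L^s(0,1)}
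\qquad\text{for } f=\sum_mc_m\chi_{m\ee_1+Q_0}.
\end{equation}

\begin{lemma} \label{lemma:transfer}
A set $S\subset\N$ is a $\Lambda(s)$ set if and only if
$\|\widehat f\|_s\lesssim\|f\|_2$ for all $f\in L^1\cap L^2$ that
vanish off $E_S$.
\end{lemma}

\begin{proof}
One direction follows from \eqref{eqn:lower}. For the other, by Fatou's
lemma we may assume $f\in L_c^\infty$. Let
$F(x,t)=\sum_{m\in S}f(x+m\ee_1)e^{-2\pi imt}$ for $x\in Q_0$. For fixed
$\xi\in Q_0$, the numbers $\widehat f(\xi+k)$, $k\in\Z^n$, are the
Fourier coefficients of $x\mapsto F(x,\xi_1)e^{-2\pi ix\cdot\xi}$. By
the inclusion $\ell^2\subset\ell^s$, Parseval's identity and
Minkowski's inequality,
\[ \|\widehat f\|_s^2\leq
\bigg(\int_0^1\Big(\int_{Q_0}|F(x,t)|^2dx\Big)^{s/2}dt\bigg)^{2/s}
\leq\int_{Q_0}\|F(x,\cdot)\|_{L^s(0,1)}^2\,dx\lesssim\|f\|_2^2.
\qedhere \]
\end{proof}

\section{Properties of pairs satisfying the Fourier inequality}
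\label{sec:properties}

Here we show that either exponent in \eqref{eqn:B} can be replaced by a
constant. For $n=1$, admissibility was proved
in~\cite[Theorem~1.1]{CCMR}, and \eqref{eqn:linear} was proved
in~\cite[Corollary~2.5]{CCMR} for exponents with limits at infinity. As
in those proofs, which build on~\cite{ST}, we work at a density point
and translate the test functions. The density estimate
\eqref{eqn:density} lets us do without a limit. For the converse we
split both functions at height one, as is done for maximal operators
in~\cite{CFN} and, in the bilinear case, in~\cite{CG}.

\begin{proposition} \label{prop:split}
Let $\pp,\,\qq\in\Pp$ and $r=p_-$. If \eqref{eqn:F} holds, then the
pair is $r$-admissible and
\begin{equation} \label{eqn:linear}
\|\widehat f\|_{r'}\lesssim\|f\|_\pjp,\qquad j=1,2.
\end{equation}
Conversely, if the pair is $r$-admissible and $p_+\leq2\leq q_-$, then
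\eqref{eqn:linear} implies \eqref{eqn:F}.
\end{proposition}

\begin{proof}
Assume \eqref{eqn:B}. We first show that if $(p_1)_-<s<\infty$, then
\begin{equation} \label{eqn:density}
|\{p_2>s\}\cap B(0,R)|=o(R^n),\qquad R\to\infty.
\end{equation}
Fix $(p_1)_-<s_0<s$ and a density point $x_0$ of $\{p_1<s_0\}$. Put
\[ F=\{p_1<s_0\}\cap B\big(x_0,\tfrac1{6R}\big),\qquad
G=\{p_2>s\}\cap B(0,R). \]
For large $R$ we have $R^{-n}\lesssim|F|\leq1$. If $x\in F$ and
$y\in G$, then $\cos(2\pi(x-x_0)\cdot y)\geq\frac12$. Let
$g(y)=e^{2\pi ix_0\cdot y}\chi_G(y)$. If $|G|\geq1$, then by
\eqref{eqn:big} and \eqref{eqn:small},
\[ \tfrac12|F||G|\leq|\B(\chi_F,g)|\lesssim|F|^{1/s_0}|G|^{1/s}. \]
Hence $|G|\lesssim R^{ns'/s_0'}$. Since $s'<s_0'$, this proves
\eqref{eqn:density}. In particular $(p_2)_-\leq(p_1)_-$, and by
symmetry both are equal to $r$.

Next we show that \eqref{eqn:B} remains true when $\pbp$ is replaced by
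$r$. If $r=\infty$ there is nothing to prove, so let $r<\infty$. Take
$f,g\in L^\infty_c$ with $\|g\|_r<1$, and a cube $Q$ containing the
support of $g$. By \eqref{eqn:density}, the set $G_k=\{p_2>r+\frac1k\}$
has density zero. So there is $y_k\in\R^n$ with
$|(Q+y_k)\cap G_k|\leq\frac1k$. Let
\[ g_k(y)=g(y)\big(1-\chi_{G_k}(y+y_k)\big). \]
Then $g_k\to g$ in $L^1$, and for large $k$,
\[ \int_{\R^n}|g_k(y-y_k)|^{p_2(y)}\,dy\leq
\int_{\R^n}\max\big(|g|^r,|g|^{r+\frac1k}\big)\,dy\leq1. \]
Therefore
\[ |\B(f,g)|=\lim_{k\to\infty}|\B(f,g_k)|
=\lim_{k\to\infty}
\big|\B\big(e^{2\pi iy_k\cdot x}f,\,g_k(\cdot-y_k)\big)\big|
\lesssim\|f\|_\pap. \]
By Lemma~\ref{lemma:bilinear} this is \eqref{eqn:linear} for $j=1$, and
the case $j=2$ is symmetric. Replacing the two exponents one after the
other gives $\|\widehat f\|_{r'}\lesssim\|f\|_r$, so $r\leq2$.

For the converse, we have $r\leq\pjp\leq2$. Let $f_j\in L^\infty_c$
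with $\|f_j\|_\pjp\leq1$. Put $g_j=f_j\chi_{\{|f_j|>1\}}$ and
$h_j=f_j-g_j$. Then $\|g_j\|_r\leq1$ and $\|h_j\|_2\leq1$. By
\eqref{eqn:linear} and Plancherel's theorem,
\[ |\B(f_1,f_2)|\leq\|g_1\|_r\|\widehat{f_2}\|_{r'}
+\|\widehat{h_1}\|_{r'}\|g_2\|_r+\|h_1\|_2\|h_2\|_2\lesssim1.
\qedhere \]
\end{proof}

\begin{corollary} \label{cor:lambda}
Let $1<r<2$ and $S\subset\N$. Suppose that $r\leq\pp\leq2$ and that
$p=r$ off $E_S$. If $S$ is a $\Lambda(r')$ set, then
$\|\widehat f\|_\cpp\lesssim\|f\|_\pp$. If $p=2$ on $E_S$, the converse
is also true.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:split} and Lemma~\ref{lemma:bilinear}, the
inequality is equivalent to $\|\widehat f\|_{r'}\lesssim\|f\|_\pp$ for
$f\in L^\infty_c$. Suppose $\|f\|_\pp\leq1$, and let
$h=f\chi_{E_S\cap\{|f|\leq1\}}$. Then $\|h\|_2\leq1$ and
$\|f-h\|_r\leq1$, so the first assertion follows from
Lemma~\ref{lemma:transfer} and \eqref{eqn:HY}. If $p=2$ on $E_S$, then
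$\|f\|_\pp=\|f\|_2$ for $f$ vanishing off $E_S$, and the same lemma
gives the converse.
\end{proof}

\section{Characterization by testing on sets}
\label{sec:testing}

In this section $1<r<2$ and $(\pp,\qq)$ is $r$-admissible. For two sets
of finite positive measure, define
\[ H(A_1,A_2)=\big(|A_1||A_2|\big)^{-1/r}
\sup\big\{|\B(u_1,u_2)|:|u_1|\leq\chi_{A_1},\ |u_2|\leq\chi_{A_2}\big\}.
\]
If $|\eta|\leq\gamma_r$, then $\frac12\leq\frac1r+\eta\leq1$. So the
Hausdorff--Young inequality gives
\begin{equation} \label{eqn:trivial}
H(A_1,A_2)\leq\big(|A_1||A_2|\big)^{\eta},\qquad|\eta|\leq\gamma_r.
\end{equation}
In particular $H\leq1$. Let $\tau(p,q)\in[0,\infty]$ be the infimum of
the numbers $\tau>0$ such that
\begin{equation} \label{eqn:testing}
\sup_{A_1,A_2}D_{p_1}(A_1)D_{p_2}(A_2)H(A_1,A_2)^\tau<\infty.
\end{equation}

\begin{theorem} \label{thm:testing}
If \eqref{eqn:F} holds, then $\tau(p,q)\leq1$. If $\tau(p,q)<1$, then
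\eqref{eqn:F} holds.
\end{theorem}

To prove sufficiency we decompose each function according to both its
size and the value of the exponent. The following lemma sums the pieces
of a given size. Its point is that there is no logarithmic loss from
the points where $p(x)$ is close to $r$.

\begin{lemma} \label{lemma:decomp}
Let $\pp\in\Pp$ with $1<p_-=r<2$, and let $\beta>1$. There exists
$\delta>0$ with the following property. Given $f\in L_c^\infty$ with
$\|f\|_\pp\leq1$, each of the sets
\[ \Omega_k=\{2^{-k}<|f|\leq2^{1-k}\},\qquad k\in\Z, \]
can be partitioned into sets $A_{k,m}$, $m\geq0$, so that for
$|\eta|\leq\delta$,
\begin{equation} \label{eqn:decomp}
\sum_{m\geq0}2^{-k}|A_{k,m}|^{\frac1r+\eta}D_p(A_{k,m})^{-\beta}
\leq2^{kr\eta}c_k,\qquad \sum_{k\in\Z}c_k^2\lesssim1.
\end{equation}
The numbers $c_k$ do not depend on $\eta$, and null sets are omitted
from the sum.
\end{lemma}

\begin{proof}
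Fix $0<\eps\leq1$ with $(1+\eps)^2\leq\beta$, and put
\[ t_*=\frac13\Big(\frac1r-\frac12\Big),\qquad
\mu=\frac{\eps t_*}{2},\qquad\delta=\frac\mu4. \]
Let $a_k=\int_{\Omega_k}|f(x)|^{p(x)}\,dx$, so that $\sum a_k\leq1$.
For $m\geq1$ define $t_m$ and $P_m\in(r,\infty]$ by
\[ t_m=\frac{(1+\eps)^{1-m}}{r},\qquad\frac1{P_m}=\frac1r-t_m. \]
The partition is
\begin{align*}
A_{k,0}&=\{x\in\Omega_k:|f(x)|^r\leq2|f(x)|^{p(x)}\},\\
A_{k,m}&=\{x\in\Omega_k\setminus A_{k,0}:t_{m+1}<\phi_p(x)\leq t_m\},
\qquad m\geq1.
\end{align*}
If $x\in\Omega_k\setminus A_{k,0}$, then $|f(x)|\leq1$. Hence $k\geq1$,
and $k(p(x)-r)>1$. Since $r<2$, it follows that
\begin{equation} \label{eqn:cutoff}
\phi_p(x)>\frac1r-\frac1{r+1/k}\geq\frac1{6k}.
\end{equation}
In particular, the sets $A_{k,m}$ do cover $\Omega_k$.

Let $T_{k,m}$ denote the terms of the sum in \eqref{eqn:decomp}. We
have $|A_{k,0}|\leq2^{kr+1}a_k$ and $\frac1r+\eta\geq\frac12$, so
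\[ T_{k,0}\lesssim2^{kr\eta}a_k^{1/2}. \]
Now let $k,m\geq1$ and $A=A_{k,m}$. Then $p\leq P_m$ on $A$. Since
$\beta t_{m+1}\geq(1+\eps)t_m$, we also have
$D_p(A)^{-\beta}\leq|A|^{-(1+\eps)t_m}$. Therefore
\begin{equation} \label{eqn:term}
T_{k,m}\leq2^{-k}|A|^{\frac1{P_m}+\eta-\eps t_m}.
\end{equation}

\smallskip
\noindent\emph{The terms with $t_m\leq t_*$.}
Here $P_m\leq2$ and $|A|\leq2^{kP_m}a_k$. The exponent of $|A|$ in
\eqref{eqn:term} is at least $\frac1r-3t_*=\frac12$, so
\[ T_{k,m}\leq2^{kP_m(\eta-\eps t_m)}a_k^{1/2}. \]
Since $P_m-r=rP_mt_m$ and $r\delta\leq\eps/2$,
\[ P_m(\eta-\eps t_m)=r\eta-P_mt_m(\eps-r\eta)
\leq r\eta-\frac{\eps t_m}2. \]
By \eqref{eqn:cutoff}, only indices with $kt_m>\frac16$ occur. The
$t_m$ form a geometric sequence, so the sum of these terms is at most
\[ 2^{kr\eta}a_k^{1/2}\sum_{m:\,kt_m>1/6}2^{-\eps kt_m/2}
\lesssim2^{kr\eta}a_k^{1/2}\sum_{m:\,kt_m>1/6}\frac1{kt_m}
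\lesssim2^{kr\eta}a_k^{1/2}. \]

\smallskip
\noindent\emph{The terms with $t_m>t_*$.}
The number of these terms depends only on $r$ and $\eps$. If
$|A|\leq1$, then $T_{k,m}\leq2^{-k}$ by its definition. If $|A|>1$,
then $|A|^{1/P_m}\leq\|\chi_A\|_\pp\leq2^k$ by \eqref{eqn:big}. Since
$\eta-\eps t_m\leq-\mu\leq-\mu/P_m$, \eqref{eqn:term} gives
\[ T_{k,m}\leq2^{-k}|A|^{(1-\mu)/P_m}\leq2^{-k\mu}. \]
In both cases $T_{k,m}\leq2^{kr\eta}2^{-k\mu/2}$, because
$r\delta\leq\mu/2$.

\smallskip
Thus \eqref{eqn:decomp} holds with
$c_k=C\big(a_k^{1/2}+2^{-\mu|k|/2}\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:testing}]
Assume \eqref{eqn:F}, and let $|u_j|\leq\chi_{A_j}$. If $|A_j|\geq1$,
then $\|u_j\|_\pjp\leq|A_j|^{1/r}/D_{p_j}(A_j)$ by \eqref{eqn:big}. If
$|A_j|<1$, the same bound holds for $\|u_j\|_r$. By
Proposition~\ref{prop:split}, either or both of the exponents in
\eqref{eqn:B} may be replaced by $r$. Hence \eqref{eqn:testing} holds
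with $\tau=1$.

Conversely, suppose \eqref{eqn:testing} holds for some $\tau<1$. Fix
$\tau<\alpha<1$ and let $\beta=\alpha/\tau>1$. Write
$H=H^\alpha H^{1-\alpha}$, and estimate the first factor by
\eqref{eqn:testing} and the second by \eqref{eqn:trivial}. For
$|u_j|\leq\chi_{A_j}$ and $|\eta|\leq(1-\alpha)\gamma_r$, we get
\begin{equation} \label{eqn:pieces}
|\B(u_1,u_2)|\lesssim\prod_{j=1}^2|A_j|^{\frac1r+\eta}
D_{p_j}(A_j)^{-\beta}.
\end{equation}
Choose $0<\delta\leq(1-\alpha)\gamma_r$ so small that
Lemma~\ref{lemma:decomp} holds with this $\delta$ for both $\pap$ and
$\pbp$.

Let $f_j\in L^\infty_c$ with $\|f_j\|_\pjp\leq1$. Denote by
$\Omega^j_k$ and $c^j_k$ the sets and numbers that the lemma assigns to
$f_j$. Apply \eqref{eqn:pieces} to each pair of pieces of $\Omega^1_k$
and $\Omega^2_l$, and sum using \eqref{eqn:decomp}. The result is
\[ |\B(f_1\chi_{\Omega_k^1},f_2\chi_{\Omega_l^2})|
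\lesssim2^{(k+l)r\eta}c_k^1c_l^2,\qquad\eta=\pm\delta. \]
For each $k$ and $l$, choose the sign of $\eta$ so that
$(k+l)\eta\leq0$. By Young's inequality for sequences,
\[ |\B(f_1,f_2)|\lesssim\sum_{k,l\in\Z}2^{-r\delta|k+l|}c_k^1c_l^2
\lesssim\|c^1\|_{\ell^2}\|c^2\|_{\ell^2}\lesssim1. \]
This is \eqref{eqn:B}, and \eqref{eqn:F} follows from
Lemma~\ref{lemma:bilinear}.
\end{proof}

\section{Proof of Theorem~\ref{thm:energy}}
\label{sec:proof-energy}

\subsection*{Necessity}
Assume \eqref{eqn:F}, and let $1\leq|A|<\infty$. By
Lemma~\ref{lemma:energy}, Proposition~\ref{prop:split} and
\eqref{eqn:big},
\[ \E(A)^{\Gamma_r}|A|^{1/r}\leq\|\widehat{\chi_A}\|_{r'}
\lesssim\|\chi_A\|_\pjp\leq|A|^{1/r}D_{p_j}(A)^{-1}. \]
Thus $D_{p_j}(A)\E(A)^{\Gamma_r}\lesssim1$. This bound is trivial for
$|A|<1$, and so (a) holds.

\subsection*{Sufficiency}
Choose $\kappa_j>\kappa(p_j)$ so that
$\tau=(\kappa_1+\kappa_2)/\gamma_r<1$. By H\"older's inequality,
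Lemma~\ref{lemma:energy} and the symmetry of $\B$,
\[ H(A_1,A_2)^\tau\leq\min\big(\E(A_1),\E(A_2)\big)^{\gamma_r\tau}
\leq\E(A_1)^{\kappa_1}\E(A_2)^{\kappa_2}. \]
Hence \eqref{eqn:testing} holds, and Theorem~\ref{thm:testing} gives
\eqref{eqn:F}.

Now suppose only that $\kappa(p_j)<\gamma_r$ for $j=1,2$. A constant
exponent has index zero, so what we have just proved applies to the
pairs $(\pjp,r')$. This gives \eqref{eqn:linear}. If
$p_+\leq2\leq q_-$, then \eqref{eqn:F} follows from
Proposition~\ref{prop:split}. This proves (b).

\begin{remark} \label{rem:even-proof}
The only facts about $\E$ used so far in this section are that
$\E\leq1$ and Lemma~\ref{lemma:energy}. If $r'=2k$, then by
Plancherel's theorem $\|\widehat u\|_{r'}\leq\E_k(A)^{1/(2k)}|A|^{1/r}$
for $|u|\leq\chi_A$, with equality for $u=\chi_A$. Also $\E_k\leq1$ by
\eqref{eqn:HY}. This proves the claim in Remark~\ref{rem:even}.
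\end{remark}

\subsection*{Optimality of $\Gamma_r$}
Let $S$ be the set given by Lemma~\ref{lemma:bourgain} for $s=r'$. Let
$p=2$ on $E_S$, $p=r$ elsewhere, and $\qq=\cpp$. Then \eqref{eqn:F}
holds by Corollary~\ref{cor:lambda}.

For large $N$, put $M=\#(S\cap[1,N])$ and $A=E_{S\cap[1,N]}$, and let
$b=\frac1r-\frac12$. Then $|A|=M$ and $D_p(A)=M^b$. The set $A+A$ is
covered by $\min(M^2,2N)$ cubes of side $2$, and
$N\lesssim M^{r'/2}=M^{1+r'b}$. So by \eqref{eqn:CS},
\[ \E(A)\gtrsim M^{-\min(1,\,r'b)}. \]
Letting $N\to\infty$, we get $\kappa(p)\geq b/\min(1,r'b)=\Gamma_r$.
Equality holds by (a).

\subsection*{Optimality of $\gamma_r$}
We may assume $\gamma_r<d<1/r$. Define $s$ by $\frac1s=\frac1r-d$, and
let $S$ be the $\Lambda(4)$ set given by Lemma~\ref{lemma:bourgain}.
Let $p=s$ on $E_S$, $p=r$ elsewhere, and $q\equiv r'$. If $A$ is
contained in $E_S$ up to a null set, then
$\|\widehat{\chi_A}\|_4^4\lesssim|A|^2$ by Lemma~\ref{lemma:transfer};
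that is, $\E(A)\lesssim|A|^{-1}$. For all other sets $D_p(A)=1$. Hence
$\kappa(p)\leq d$, while $\kappa(q')=0$.

Let $P(t)=\sum_{m\in S\cap[1,N]}e^{2\pi imt}$, and let
$M\gtrsim N^{1/2}$ be the number of its terms. We have
$\|P\|_{L^2(0,1)}=M^{1/2}$, and $|P|\geq M/2$ on $[0,\frac1{6N}]$. If
\eqref{eqn:F} were true, then by \eqref{eqn:lower},
\[ \max\big(M^{1/2},M^{1-2/r'}\big)\lesssim\|P\|_{L^{r'}(0,1)}
\lesssim M^{1/s}. \]
Letting $N\to\infty$ would give
$\frac1s\geq\max(\frac12,1-\frac2{r'})$, which is the same as
$d\leq\gamma_r$. So \eqref{eqn:F} fails. This proves (c) and finishes
the proof of Theorem~\ref{thm:energy}. \qed

\begin{remark}
The hypothesis $p_+\leq2\leq q_-$ cannot be dropped from
Theorem~\ref{thm:energy}(b) or from Proposition~\ref{prop:split}. Let
$n=2$ and $r=\frac43$, and for $i\geq1$ put
\[ R_i=[2^i,2^{i+1})\times[0,2^{-i}),\qquad
R_i^*=[0,2^{-i})\times[2^i,2^{i+1}). \]
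Let $p=3$ on $\bigcup R_i$ and $q'=3$ on $\bigcup R_i^*$, and let each
of them equal $r$ elsewhere.

Given $A\subset\bigcup R_i$, write $u_i=\chi_{A\cap R_i}$ and
$a_i=\|u_i\|_1\leq1$. Then
\[ \|\widehat{u_i}\widehat{u_l}\|_2^2\leq
\|u_i*u_l\|_\infty\|u_i*u_l\|_1\leq2^{-|i-l|}a_ia_l. \]
Expand the fourth power and apply the Cauchy--Schwarz inequality,
pairing the smallest index with the largest. This gives
\[ \|\widehat{\chi_A}\|_4^4\lesssim\sum_{i\leq j\leq k\leq l}
2^{-(l-i)/2}(a_ia_ja_ka_l)^{1/2}\lesssim\sum_ia_i^2\leq|A|. \]
So $\E(A)\lesssim|A|^{-2}$, and
$\kappa(p)=\kappa(q')\leq\frac5{24}<\gamma_r$. In particular,
\eqref{eqn:linear} holds.

On the other hand, let $f_i(x)=e^{2\pi \mathrm i\,2^ix_2}\chi_{R_i}(x)$,
where $\mathrm i=\sqrt{-1}$. The integral
$\int_{R_i^*}|\widehat{f_i}|^{3/2}\,d\xi$ is a positive constant
independent of $i$. Averaging over signs, we find
$f=\sum_{i=1}^J\pm f_i$ with $\|\widehat f\|_\qq\gtrsim J^{2/3}$. Since
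$\|f\|_\pp=J^{1/3}$, \eqref{eqn:F} fails.
\end{remark}

\section{Proof of Theorem~\ref{thm:sumset}}
\label{sec:proof-sumset}

The theorem will follow from Theorem~\ref{thm:energy} once we identify
the exponents with finite index.

\begin{proposition} \label{prop:finite}
An exponent $\pp\in\Pp$ belongs to $LH_\Sigma$ if and only if
$\kappa(p)<\infty$.
\end{proposition}

\begin{proof}
Suppose $\kappa(p)<\kappa<\infty$. For compact $A$, \eqref{eqn:CS}
gives $D_p(A)\leq C(|A+A|/|A|)^\kappa$. The set $A+A$ contains the
dilate $2A$, so $|A+A|/|A|\geq2^n$. We can therefore remove the
constant $C$ by increasing the power.

Conversely, let $\pp\in LH_\Sigma$ with constant $\lambda$. Given $A$,
take $A'$ from Lemma~\ref{lemma:BSG} and put $X=C\E(A)^{-K}\geq1$.
Since $|A|\leq X|A'|$ and $p_-(A')\geq p_-(A)$,
\[ D_p(A)\leq X\,D_p(A')\leq X\bigg(\frac{|A'+A'|}{|A'|}\bigg)^\lambda
\leq X^{1+\lambda}. \]
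Hence $\kappa(p)\leq K(1+\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sumset}]
Each pair $(p_\theta(\cdot),q_\theta(\cdot))$ is $r$-admissible.
Moreover, $D_{p_\theta}=D_p^\theta$ and
$D_{q_\theta'}=D_{q'}^\theta$, so
\[ \kappa(p_\theta)=\theta\kappa(p),\qquad
\kappa(q_\theta')=\theta\kappa(q'). \]
If (a) holds, then $\kappa(p)$ and $\kappa(q')$ are at most
$\Gamma_r/\theta$ by Theorem~\ref{thm:energy}(a), and
Proposition~\ref{prop:finite} gives (c). If (c) holds, then both
indices are finite. Theorem~\ref{thm:energy}(b) then applies whenever
$\theta(\kappa(p)+\kappa(q'))<\gamma_r$, which gives (b). Clearly (b)
implies (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:nek}}
\label{sec:proof-nek}

\subsection*{Part (a)}
If $\pap,\,\pbp\in\Nek$, then \eqref{eqn:B} follows from \eqref{eqn:HY}
and Lemma~\ref{lemma:nek}. Conversely, assume \eqref{eqn:F}, so that
\eqref{eqn:linear} holds. If $r=1$ or $r=2$, then
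$\|\widehat f\|_{r'}=\|f\|_r$ for non-negative $f\in L^\infty_c$. By
monotone convergence, \eqref{eqn:linear} then implies
$L^\pjp\hookrightarrow L^r$, and so $\pjp\in\Nek$.

Now let $1<r<2$, and suppose that $\pjp$ has almost convex level sets
with constant $L$. Fix $0<\eps<1/r$. Let $W$ be one of the convex sets
whose union approximates $\{\phi_{p_j}>\eps\}$, and let $V\subset W$ be
compact and convex with $|V|\geq2L$. The set
$A=V\cap\{\phi_{p_j}>\eps\}$ satisfies $|A|\geq|V|/2\geq1$ and
$A+A\subset2V$. So $\E(A)\geq2^{-n-1}$ by \eqref{eqn:CS}. By
Theorem~\ref{thm:energy}(a),
\[ |A|^\eps\leq D_{p_j}(A)\leq C, \]
with $C$ independent of $\eps$ and $V$. It follows that
$|W|\leq2L+2C^{1/\eps}$, and hence
\[ |\{\phi_{p_j}>\eps\}|\leq L+2L^2+2LC^{1/\eps}. \]
For $\eps\geq1/r$ this set is empty. By Lemma~\ref{lemma:nek},
$\pjp\in\Nek$.

\subsection*{Part (b)}
Choose $\psi\in C_c^\infty((0,1)^n)$ with $0\leq\psi\leq1$ and $\psi=1$
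on some cube $Q$. Define
\[ p(x)=r+(2-r)\sum_{m=1}^\infty
\frac{\psi(x-2^m\ee_1)}{\log\log(m+20)}. \]
This exponent is smooth with bounded derivatives, takes values in
$[r,2]$, and tends to $r$ at infinity. Since the powers of $2$ form a
$\Lambda(r')$ set, Corollary~\ref{cor:lambda} gives
$\|\widehat f\|_\cpp\lesssim\|f\|_\pp$. For
$A=\bigcup_{m\leq J}(2^m\ee_1+Q)$ and large $J$, we have
$\log D_p(A)\gtrsim\log J/\log\log J$. Thus $\pp\notin\Nek$.

\subsection*{Part (c)}
Let $Q_m=4^m\ee_1+[0,m^{-1/n}]^n$ for $m\geq1$, and let
$E=\bigcup_mQ_m$. This set is closed, and $|E|=\sum1/m=\infty$. For
$k\geq0$ let $A_k$ be the union of the $Q_m$ with $2^k\leq m<2^{k+1}$,
so that $\frac12\leq|A_k|\leq1$. The numbers $4^m+4^l$, $m\leq l$, are
distinct multiples of $4$, so the sets $Q_m+Q_l$, $m\leq l$, are
pairwise disjoint. Hence
\[ \|\chi_{A_k}*\chi_{A_k}\|_2^2\leq
4\sum_{2^k\leq m\leq l<2^{k+1}}\|\chi_{Q_m}*\chi_{Q_l}\|_2^2
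\leq4\cdot2^{2k}\cdot2^{-3k}, \]
and $\E(A_k)\lesssim2^{-k}$.

Let $f_j\in L^\infty_c$ with $\|f_j\|_\pjp\leq1$. Put
\[ u^j_k=f_j\chi_{A_k\cap\{|f_j|\leq1\}}\quad(k\geq0),\qquad
u^j_{-1}=f_j-\sum_{k\geq0}u^j_k. \]
Wherever $u^j_{-1}\neq0$, either $|f_j|>1$ or $p_j=r$. So
$\|u^j_k\|_r\leq1$ for all $k\geq-1$. By \eqref{eqn:HY} and
Lemma~\ref{lemma:energy}, we also have
$\|\widehat{u^j_k}\|_{r'}\lesssim2^{-k\gamma_r}$ for all $k\geq-1$. In
each term $\B(u^1_k,u^2_l)$, put the Fourier transform on the function
with the larger index. Then
\[ |\B(f_1,f_2)|\leq\sum_{k,l\geq-1}|\B(u_k^1,u_l^2)|
\lesssim\sum_{k,l\geq-1}2^{-\gamma_r\max(k,l)}\lesssim1. \]
Lemma~\ref{lemma:bilinear} now gives \eqref{eqn:F}. \qed

\end{document}
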